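\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{trm}{Theorem}[section]
\newtheorem{lm}[trm]{Lemma}
\newtheorem{prop}[trm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[trm]{Definition}
\newtheorem{rmk}[trm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\title{The gonality stratification of strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a nonhyperelliptic component of a stratum of holomorphic or meromorphic $k$-differentials in genus $g\geq 5$. We prove that for every $4\leq d\leq (g+2)/2$ the locus of curves of gonality $d$ in $Z$ has a component of the expected codimension $g+2-2d$, and we determine when $Z$ contains a trigonal curve. Every component of this locus has codimension at least $\min\{g+2-2d,\,2d-7\}$, where $2d-7$ can be replaced by $2d-6$ for holomorphic abelian differentials. Both bounds are attained for all even $d$ in every genus. In particular, the locus has pure expected codimension when $4d\geq g+9$, and this range is optimal.
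\end{abstract}
\maketitle

\section{Introduction}

Let $k\geq 1$ and let $\mu=(m_1,\ldots,m_n)$ be a partition of $k(2g-2)$ into nonzero integers of either sign. We work over $\CC$ and consider the stratum
\[ \cH^k_g(\mu)=\Big\{[C,x_1,\ldots,x_n]\in\cM_{g,n}\ \Big|\ \sum_{i=1}^n m_ix_i=\dv(\xi)\text{ for a $k$-differential }\xi\Big\}, \]
written $\cH_g(\mu)$ if $k=1$. A component consisting of $j$-th powers is also a component of $\cH_g^{k/j}(\mu/j)$. Hence there is no loss in assuming, as we do throughout, that the component $Z$ under consideration is \emph{primitive}, meaning that $\xi$ is not a power of a differential of lower order. We set $\eps=1$ if $k=1$ and all $m_i$ are positive, and $\eps=0$ otherwise. By \cite[Theorem 1.1]{BCGGM}, the component $Z$ is smooth of dimension $2g-3+n+\eps$.

For $2\leq d\leq (g+2)/2$, the curves of gonality at most $d$ form an irreducible subvariety $\cM^1_{g,d}\subseteq\cM_g$ of codimension $g+2-2d$, see \cite{AC}. Bud asked in \cite{Bud21} how the strata are placed with respect to these subvarieties. In other words, one would like to know the loci
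\[ Z_d=\{[C,x_1,\ldots,x_n]\in Z\ |\ C\text{ has gonality exactly }d\}. \]
For $k=1,2$ and $\mu$ positive, he proved that the generic curve of a nonhyperelliptic component has maximal gonality \cite[Theorems 1.1 and 1.2]{Bud21}, and later that all its varieties $W^r_d$ have the expected dimension \cite{Bud24}. These results concern the generic point of $Z$. For $d$ less than maximal they give $\codim Z_d\geq 1$, and they do not say whether $Z_d$ is empty. We study all the loci $Z_d$ with $d\geq3$, for every $k$ and $\mu$. For hyperelliptic curves in strata and their relation to the Pell--Abel equation we refer to \cite{Gen} and \cite{BG}.

Our first result says that every gonality occurs, in the expected codimension.

\begin{trm}\label{trmexist}
Let $g\geq5$, let $Z$ be a nonhyperelliptic component of $\cH^k_g(\mu)$ and let $3\leq d\leq (g+2)/2$. If $\eps=1$ and $Z$ is an even spin component, assume $d\geq4$. Then $Z_d$ has an irreducible component of codimension exactly $g+2-2d$ in $Z$. Moreover, for $g\geq 5$ the generic curve of every nonhyperelliptic component has maximal gonality.
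\end{trm}

One might hope that all components of $Z_d$ have this codimension. This is false, but the failure has a sharp bound.

\begin{trm}\label{trmcodim}
Let $Z$ be a component of $\cH^k_g(\mu)$ and let $2\leq d\leq(g+2)/2$. Every irreducible component $Y$ of $Z_d$ satisfies
\[ \min\{g+2-2d,\ 2d-7+\eps\}\ \leq\ \codim_Z Y\ \leq\ g+2-2d. \]
In particular, $Z_d$ has pure codimension $g+2-2d$ whenever $4d\geq g+9-\eps$. For every even $d$ with $4\leq d\leq (g+2)/2$, the lower bound is attained in a nonhyperelliptic component of $\cH_g(2g-2)$ and in a primitive nonhyperelliptic component of $\cH^2_g(4g-4)$.
\end{trm}

The bound comes from a geometric restriction on the components of excess dimension, valid for all $d$.

\begin{trm}\label{trmstruct}
In the situation of Theorem \ref{trmcodim}, assume $\codim_ZY<g+2-2d$ and let $[C,x_1,\ldots,x_n]$ be a generic point of $Y$. Then every map $C\to\PP^1$ of degree $d$ factors through a cover $\pi\colon C\to B$ of degree at least $2$, possibly the map itself, such that
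\[ \xi=\frac{\eta^k}{\pi^*\varphi} \]
for a holomorphic abelian differential $\eta$ on $C$ and a nonconstant rational function $\varphi$ on $B$. In particular, some fibre of $\pi$ consists entirely of zeros of $\xi$.
\end{trm}

In the case excluded from Theorem \ref{trmexist}, the answer depends on the partition.

\begin{trm}\label{trmtrig}
Let $g\geq5$ and let $\mu$ be a positive partition of $2g-2$ with even entries. Then $\cH^{\mathrm{even}}_g(\mu)$ contains a trigonal curve if and only if, after reordering $\mu$, one of the following holds:
\begin{enumerate}
\item[(a)] $m_1\equiv 6$ or $10 \pmod{12}$;
\item[(b)] $n\geq2$, $m_1\equiv 4$ or $6\pmod 8$ and $m_2\geq m_1/2$;
\item[(c)] $n\geq3$, $m_1=m_2\equiv 2\pmod 4$ and $m_3\geq m_1$.
\end{enumerate}
\end{trm}

For instance, $\cH_g^{\mathrm{even}}(2g-2)$ contains a trigonal curve exactly when $g\equiv0,4\pmod 6$. The absence of trigonal curves for $g=5$ is used in \cite{CM}. Together, Theorems \ref{trmexist} and \ref{trmtrig} decide whether $Z_d$ is empty for all $g\geq5$ and $d\geq3$. For odd $d$ we do not claim that the bound of Theorem \ref{trmcodim} is attained; see Remark \ref{prime}.

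Theorems \ref{trmcodim} and \ref{trmstruct} are proved without degeneration. We differentiate the functions $\eta^k/\xi$ along a family of covers. The residue theorem gives linear equations for the motion of the branch points. These are a dual form of the known description of the tangent space of a stratum, see \cite{Pol} and \cite[Section 2]{BCGGM}. If the equations are dependent, then for some $\eta$ the cover and the function $\eta^k/\xi$ share almost all the ramification points of the cover. We show that this forces the two to have a common factor. The idea that a birational map to a surface has few deformations if it has many cusps is taken from the work of Arbarello and Cornalba, see \cite{AC}.

For Theorem \ref{trmexist} we degenerate to curves with two components meeting in many points. When $k\geq2$ these are binary curves, whose Brill--Noether theory and gonality were studied in \cite{Cap} and \cite{Coe}. We use the admissible covers of \cite{HM} and the description of the closure of a stratum in \cite[Theorem 1.5]{BCGGM}. We also need the following count. For $g\geq5$, a nonempty stratum has exactly one primitive nonhyperelliptic component, except when
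\begin{enumerate}
\item[(S1)] $k$ is odd and all $m_i$ are even, or
\item[(S2)] $k=1$, two entries of $\mu$ equal $-1$ and the others are positive and even.
\end{enumerate}
In these cases there are two, distinguished by the Arf invariant and the relative Arf invariant, respectively. This is due to \cite{KZ}, \cite{Boi}, \cite{Lan} and \cite{CG} for $k\leq2$, and to Apisa and Aygun \cite[Theorem 1.1]{AA} in general. The preprint \cite{AA} is needed only for the case $k\geq3$ of Theorem \ref{trmexist}.

\section{Properties of families of covers}\label{seccovers}

In this section we fix a smooth projective curve $B$ of genus $h$ and an integer $a\geq2$. Consider a point $[C,x_1,\ldots,x_n]\in Z$ with its $k$-differential $\xi$, and a cover $\pi\colon C\to B$ of degree $a$. We write $e_p$ for the ramification index at $p\in C$ and put
\[ b=\sum_{p\in C}(e_p-1)=2g-2-2a(h-1),\qquad \Sigma=\{\pi(x_1),\ldots,\pi(x_n)\}, \]
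\[ c=n-|\Sigma|+\sum_{\pi(p)\in\Sigma}(e_p-1). \]
Each fibre over $\Sigma$ contributes a nonnegative amount to $c$. A fibre consisting entirely of marked points contributes exactly $a-1$.

For a nonzero $\eta\in H^0(C,\omega_C)$ we define a rational function and a meromorphic quadratic differential by
\[ \Phi_\eta=\frac{\eta^k}{\xi},\qquad \nabla\eta=\frac1k\,\frac{d\Phi_\eta}{\Phi_\eta}\,\eta. \]
If locally $\eta=u\,dz$ and $\xi=w\,dz^k$, then $\nabla\eta=\big(u'-\frac{uw'}{kw}\big)dz^2$. Thus $\nabla$ is linear in $\eta$, and $\nabla\eta$ has at most simple poles, located at the marked points. For $q\in B$ and a local coordinate $t$ near $q$ we set
\[ \rho_q(\eta)=\sum_{\pi(p)=q}\Res_p\frac{\nabla\eta}{dt}. \]
Changing $t$ multiplies $\rho_q$ by a nonzero constant.

\begin{defi}
We denote by $E(\pi)\subseteq H^0(C,\omega_C)$ the space of those $\eta$ for which $\rho_q(\eta)=0$ for all $q\in\Sigma$, and $\nabla\eta/dt$ is holomorphic at every point outside $\pi^{-1}(\Sigma)$.
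\end{defi}

\begin{defi}
An \emph{effective family of covers} of $B$ consists of a family $\mathcal C\to S$ of pointed curves in $Z$ over a connected complex manifold, together with a holomorphic map $\Pi\colon\mathcal C\to B$ restricting to covers $\pi_s\colon C_s\to B$ of degree $a$. We require that each pointed cover occurs, up to isomorphism over $B$, for at most countably many $s$.
\end{defi}

Fix such a family. We will freely replace $S$ by a nonempty open subset, in the analytic topology. We may then assume that $\xi$ varies holomorphically with $s$. We may also assume that the union of $\Sigma$ and the branch locus consists of distinct points $q_1(s),\ldots,q_r(s)$ varying holomorphically, and that the points above them form disjoint sections with constant ramification indices. There are finitely many pointed covers with given $q_1,\ldots,q_r$. So, by effectivity, we may assume that $(q_1,\ldots,q_r)\colon S\to B^r$ is an immersion.

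Choose a local coordinate $t_j$ on $B$ near $q_j(s)$ and let $\beta_j(s)=t_j(q_j(s))$. Near each point above $q_j(s)$ there are coordinates $(z,s)$ on $\mathcal C$ in which
\begin{equation}\label{local}
t_j\circ\Pi=\beta_j(s)+z^e,\qquad \xi=z^m w(z,s)\,dz^k,
\end{equation}
with $w$ a unit, and $m=0$ if the point is not marked. A vector $v\in T_sS$ has a unique lift to a meromorphic vector field $\partial_v$ along $C_s$ with $d\Pi(\partial_v)=0$. Given a holomorphic family $\eta$ of nonzero holomorphic differentials on the fibres, we define a meromorphic differential on $C_s$, linear in $v$, by
\[ \alpha_v=\frac1k\,\frac{\partial_v\Phi_\eta}{\Phi_\eta}\,\eta. \]

\begin{lm}\label{key}
The differential $\alpha_v$ is holomorphic outside the fibres over $q_1,\ldots,q_r$, and $\alpha_v+v(\beta_j)\,\nabla\eta/dt_j$ is holomorphic along the fibre over $q_j$. Consequently
\begin{equation}\label{residue}
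\sum_{j=1}^r v(\beta_j)\,\rho_{q_j}(\eta)=0\qquad\text{for all }v\in T_sS,\ \eta\in H^0(C_s,\omega_{C_s}).
\end{equation}
\end{lm}
\begin{proof}
In the coordinates \eqref{local} we have $\partial_v=v-\frac{v(\beta_j)}{ez^{e-1}}\frac{\partial}{\partial z}$. If $\eta=u(z,s)\,dz$, then $\Phi_\eta=u^k/(z^mw)$, and therefore
\[ \alpha_v=\Big(v(u)-\frac{u\,v(w)}{kw}\Big)dz-v(\beta_j)\frac{\nabla\eta}{dt_j}. \]
The first term is holomorphic. At any other point of $C_s$ we take for $z$ the pull-back of a coordinate on $B$, and only the first term appears. Every holomorphic differential on $C_s$ extends to the nearby fibres, so \eqref{residue} is the residue theorem for $\alpha_v$.
\end{proof}

The relation \eqref{residue} bounds the dimension of the family in two ways.

\begin{prop}\label{firstorder}
For every $s\in S$ we have
\begin{align}
\dim S&\leq b+n-c-g+\dim E(\pi_s),\label{boundE}\\
\dim S&\leq\max\{b+n-c-h,\ n+b/2\}.\label{boundB}
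\end{align}
\end{prop}
\begin{proof}
Consider the functionals $\rho_q$ for $q\in\Sigma$, together with the $e_p-1$ polar coefficients of $\nabla\eta/dt$ at each ramification point $p\notin\pi_s^{-1}(\Sigma)$. They define a linear map
\[ \Lambda\colon H^0(C_s,\omega_{C_s})\longrightarrow\CC^{\,b+n-c} \]
with kernel $E(\pi_s)$. Each $\rho_{q_j}$ is the sum of a nonempty set of coordinates of $\Lambda$, and these sets are disjoint. As $v\mapsto(v(\beta_j))_j$ is injective, \eqref{residue} gives $\dim S$ independent linear equations for the image of $\Lambda$. This proves \eqref{boundE}.

Let $R$ be the reduced divisor formed by the $q_j\notin\Sigma$, and $r'$ its degree. Then $r'\leq b$ and $|\Sigma|+r'\leq b+n-c$. Suppose $\eta$ is the pull-back of a holomorphic differential on $B$, written $\psi_j(t_j)\,dt_j$ near $q_j$. At an unmarked point $p$ over $q_j$, the local formula for $\nabla$ gives $\Res_p\nabla\eta/dt_j=(e_p-1)\psi_j(\beta_j)$. So if $v(\beta_j)=0$ for all $q_j\in\Sigma$, then \eqref{residue} reads
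\[ \sum_{q_j\in R}v(\beta_j)\,\nu_j\,\psi_j(\beta_j)=0,\qquad\text{where }\nu_j=\sum_{\pi_s(p)=q_j}(e_p-1)>0. \]
These are $h-h^0(B,\omega_B(-R))$ independent equations in $r'$ unknowns. Hence
\[ \dim S-|\Sigma|\leq h^0(B,R)-1\leq\max\{r'-h,\ r'/2\} \]
by the theorems of Riemann--Roch and Clifford, and \eqref{boundB} follows.
\end{proof}

To use \eqref{boundE} we have to control $E(\pi_s)$. For this we apply Lemma \ref{key} a second time, now to a family of elements of $E(\pi_s)$.

\begin{prop}\label{secondorder}
Assume $\dim S>g+n$. Then, after shrinking $S$, for every $s\in S$ and every nonzero $\eta\in E(\pi_s)$ the field $\CC(B)(\Phi_\eta)$ is a proper subfield of $\CC(C_s)$.
\end{prop}
\begin{proof}
We shrink $S$ so that the spaces $E(\pi_s)$ form a holomorphic vector bundle. Suppose the conclusion fails for some $s$ and $\eta$, and extend $\eta$ to a local section of this bundle. The function $\Phi_\eta$ separates the points of a general fibre of $\pi_s$, and this remains true on nearby curves. So we may assume that
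\[ (\pi_s,\Phi_\eta)\colon C_s\longrightarrow B\times\PP^1 \]
is birational onto its image for all $s\in S$.

Let $T'\subseteq TS$ be the subbundle defined by $v(\beta_j)=0$ for all $q_j\in\Sigma$, shrinking $S$ to make its rank constant. This rank is at least $\dim S-n>g$. For $v\in T'_s$ the differential $\alpha_v$ is holomorphic by Lemma \ref{key}. Indeed, over $\Sigma$ the coefficient $v(\beta_j)$ vanishes, and elsewhere $\nabla\eta/dt_j$ is holomorphic because $\eta\in E(\pi_s)$. The map
\[ T'_s\longrightarrow H^0(C_s,\omega_{C_s}),\qquad v\longmapsto\alpha_v, \]
therefore has a nonzero kernel for every $s$. On a smaller open set we get a nowhere vanishing holomorphic vector field $v$, with values in $T'$, such that $\partial_v\Phi_\eta=0$.

Let $s$ move along an integral curve of $v$. Over a small disc in $B$ avoiding the $q_j$, each sheet of $\mathcal C$ has coordinates $(t,s)$, and in these $\Phi_\eta$ does not depend on $s$. Thus the irreducible curve $(\pi_s,\Phi_\eta)(C_s)$ is constant. Its normalization is the cover $\pi_s$, so the branch locus is constant. The set $\Sigma$ is constant as well, since $v$ lies in $T'$. This is impossible because $(q_1,\ldots,q_r)$ is an immersion.
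\end{proof}

We call $\pi$ \emph{indecomposable} if there is no field strictly between $\CC(B)$ and $\CC(C)$.

\begin{prop}\label{indec}
Assume that $\dim S>g+n$ and that all $\pi_s$ are indecomposable. After shrinking $S$, let $s\in S$ and let $\eta_0\in E(\pi_s)$ be nonzero. Let $D$ be the largest divisor on $B$ with $\pi_s^*D\leq\dv(\eta_0)$. Then $\Phi_{\eta_0}\in\CC(B)$, and
\[ \dim E(\pi_s)\leq h^0(B,D),\qquad a\deg D\leq 2g-2. \]
\end{prop}
\begin{proof}
By Proposition \ref{secondorder}, $\Phi_\eta\in\CC(B)$ for all nonzero $\eta\in E(\pi_s)$. Hence $(\eta/\eta_0+\lambda)^k\in\CC(B)$ for all $\eta\in E(\pi_s)$ and $\lambda\in\CC$. By interpolation, the coefficients of this polynomial in $\lambda$ lie in $\CC(B)$. The coefficient of $\lambda^{k-1}$ shows that $\eta/\eta_0\in\CC(B)$. Since $\eta$ is holomorphic, this function belongs to $H^0(B,D)$. The last inequality is clear.
\end{proof}

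\section{Codimension of gonality loci in strata}

Let $Y$ be an irreducible component of $Z_d$. The locus $Z_d$ is open in the preimage of $\cM^1_{g,d}$ and the stack $\cM_g$ is smooth, so $\codim_ZY\leq g+2-2d$. We write $\codim_ZY=g+2-2d-\delta$ and $\lambda=\eps+\delta$. Then
\begin{equation}\label{dimY}
\dim Y=g+2d+n-5+\lambda.
\end{equation}

\begin{proof}[Proof of Theorem \ref{trmstruct}]
Call a map $f\colon C\to\PP^1$ of degree $d$ \emph{special} if there is a nonzero $\eta\in H^0(C,\omega_C)$ such that $\Phi_\eta$ is nonconstant and $\CC(f,\Phi_\eta)\neq\CC(C)$. This is a constructible condition, and it is equivalent to the factorization in the statement. If the theorem fails, the maps that are not special dominate $Y$. Choosing such maps locally over $Y$ and composing with automorphisms of $\PP^1$, we get an effective family of covers of $\PP^1$, none of them special, with
\[ \dim S=\dim Y+3=g+2d+n-2+\lambda>g+n. \]
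Here $b=2g+2d-2$, so \eqref{boundE} gives
\begin{equation}\label{Elarge}
\dim E(f)\geq c+\lambda\geq\eps+1.
\end{equation}
The function $\Phi_\eta$ is constant only if $\eps=1$ and $\eta$ is proportional to $\xi$. So $E(f)$ contains an $\eta$ with $\Phi_\eta$ nonconstant. By Proposition \ref{secondorder} some member of the family is special, a contradiction. Finally, $\xi=\eta^k/\pi^*\varphi$ vanishes at every point above a pole of $\varphi$.
\end{proof}

\begin{prop}\label{excess}
If $\delta\geq1$, then $g\geq4d-9+\lambda$. Equivalently, $\codim_ZY\geq 2d-7+\eps$.
\end{prop}
\begin{proof}
By Theorem \ref{trmstruct}, a generic curve of $Y$ has a map of degree $d$ which factors as
\[ C\xrightarrow{\ \pi\ }B\longrightarrow\PP^1, \]
where $\pi$ has degree $a\geq2$ and has a fibre consisting of marked points. Enlarging $\CC(B)$ preserves the last property, so we may take $\pi$ indecomposable. After passing to a variety that dominates $Y$ and is generically finite over it, these data vary in a family, with $a$ and the genus $h$ of $B$ constant. We use the notation of Section \ref{seccovers} for $\pi$, so that $c\geq a-1$. Since $C$ has gonality $d$, the curve $B$ has gonality exactly $d'=d/a$.

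\medskip\noindent\emph{The case $h=0$.} Here $a=d$. We form a family of dimension $\dim Y+3$ as in the previous proof. Then \eqref{Elarge} and Proposition \ref{indec} give $\deg D+1\geq c+\lambda\geq d-1+\lambda$, whence
\begin{equation}\label{genus0}
2g-2\geq d(d-2+\lambda).
\end{equation}
We want $2g-2\geq8d-20+2\lambda$. For $\lambda\geq2$ this follows from
\[ d(d-2+\lambda)-(8d-20+2\lambda)=(d-4)^2+(d-2)(\lambda-2). \]
If $\lambda=1$, then $\eps=0$, and we claim that \eqref{genus0} is strict. Equality would force $c=\deg D=d-1$ and $\dv(\eta_0)=\pi^*D$. Then $\dv(\xi)=k\dv(\eta_0)-\dv(\Phi_{\eta_0})$ is pulled back from $\PP^1$. Each fibre in its support contributes $d-1$ to $c$, so there is only one such fibre $F$, and $\dv(\xi)=k(d-1)F$. But $(d-1)F$ is an effective canonical divisor, which contradicts $\eps=0$ and the primitivity of $\xi$. Both sides of \eqref{genus0} are even, so
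\[ 2g-2\geq d(d-1)+2=8d-18+(d-4)(d-5)\geq8d-18. \]

\medskip\noindent\emph{The case $h\geq1$.} Now $d'\geq2$ and $h\geq2d'-3$. By fixing the isomorphism class of $B$ we obtain an effective family of indecomposable covers of a fixed curve with
\begin{equation}\label{fixB}
\dim Y\leq\dim S+\min\{3h-3,\ 2h+2d'-5\}.
\end{equation}
Indeed, for $h\geq2$ the minimum is the dimension of the $d'$-gonal locus in $\cM_h$. For $h=1$ it is zero: we lose at most one parameter by fixing $B$ and gain one by composing with translations.

If $\dim S\leq n+b/2$, then \eqref{fixB} gives
\[ \dim Y\leq g+n+2d'-4-(a-2)(h-1)\leq g+n+d-4, \]
contrary to \eqref{dimY}. By \eqref{boundB} we thus have $\dim S\leq b+n-c-h$. Using $c\geq a-1$ and the term $3h-3$ in \eqref{fixB}, we find $\dim Y\leq 2g+n-(2a-2)h+a-4$, that is,
\begin{equation}\label{normineq}
g\geq 2d+(2a-2)h-a-1+\lambda.
\end{equation}
If $a=2$, then $h\geq d-3$ and \eqref{normineq} gives $g\geq 4d-9+\lambda$. From now on let $a\geq3$, so that $d\geq6$.

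Suppose $\dim S\leq g+n$. Then \eqref{dimY} and \eqref{fixB} give $2h+2d'-5\geq2d-4$, so $h-1\geq d-d'\geq d/2$. Hence $(2a-2)h-a\geq(2a-2)(h-1)\geq2d$, and \eqref{normineq} gives $g\geq4d-1+\lambda$.

Suppose finally $\dim S>g+n$. From \eqref{boundE}, \eqref{dimY} and \eqref{fixB} we get
\begin{align*}
\dim E(\pi)&\geq\dim Y-(3h-3)-b-n+c+g\\
&\geq 2d+a-4+(2a-3)(h-1)+\lambda.
\end{align*}
On a curve of positive genus, $h^0(B,D)\geq2$ implies $h^0(B,D)\leq\deg D$. Proposition \ref{indec} therefore yields
\[ 2g-2\geq a\big(2d+a-4+(2a-3)(h-1)+\lambda\big). \]
For $a\geq4$ the right side is at least $8d+4\lambda$. For $a=3$ we have $3(h-1)\geq2d-12$, and the right side is at least $12d-39+3\lambda\geq8d-15+3\lambda$. In both cases it exceeds $8d-20+2\lambda$.
\end{proof}

The proof indicates where to look for equality, namely among double covers of curves of genus $d-3$. The usual double cover construction for quadratic differentials provides the examples.

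\begin{prop}\label{sharp}
Let $d\geq4$ be even and $g\geq4d-8$. Both $\cH_g(2g-2)$ and the primitive part of $\cH^2_g(4g-4)$ contain a subvariety of dimension $2g+5-2d$ whose curves have gonality exactly $d$.
\end{prop}
\begin{proof}
Let $h=d-3$ and let $[B,y]\in\cM_{h,1}$ be generic, so that $B$ has gonality $d/2$. The linear system $|(2g-3)y-2K_B|$ has degree $2g+1-4h\geq2h+1$. Hence it has dimension $2g+1-5h$, and its generic member $P$ is reduced and avoids $y$. Let $q$ be a quadratic differential with divisor $(2g-3)y-P$.

There are $2^{2h}\geq4$ double covers $\pi\colon C\to B$ branched exactly at $y+P$. Each has genus $g$, and $\dv(\pi^*q)=(4g-4)x$, where $x$ lies over $y$. The differential $\pi^*q$ is a square for exactly one of them, the cover defined by $\sqrt q$. This cover gives a point of $\cH_g(2g-2)$, and the others give primitive points of $\cH_g^2(4g-4)$. Since $C$ has finitely many involutions, in both cases we obtain a subvariety of dimension $(3h-2)+(2g+1-5h)=2g+5-2d$.

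By the Castelnuovo--Severi inequality, a map $C\to\PP^1$ that does not factor through $\pi$ has degree at least $g-2h+1\geq2d-1$. So the gonality of $C$ is twice that of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trmcodim}]
The upper bound was noted at the beginning of this section, and the lower bound is Proposition \ref{excess}. Let $d\geq4$ be even. If $g\geq4d-8+\eps$, the subvariety of Proposition \ref{sharp} lies in a nonhyperelliptic component and has codimension $2d-7+\eps$ there. By the lower bound, a component of $Z_d$ containing it has the same codimension. If $g\leq4d-9+\eps$, the minimum in the statement is $g+2-2d$, and it is attained by Theorem \ref{trmexist}, which is proved independently in the next section.
\end{proof}

\begin{rmk}\label{prime}
If $d$ is prime, only the case $h=0$ occurs in the proof of Proposition \ref{excess}. A component of excess $\delta\geq1$ then satisfies $\delta\leq(2g-2)/d-d+2-\eps$, and $Z_d$ has pure codimension $g+2-2d$ as soon as $d(d-1)\geq2g-2$.
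\end{rmk}

\section{Curves of given gonality in strata}

In this section $g\geq5$ and $\cH^k_g(\mu)$ is nonempty. We denote by $\overline Z$ the closure of $Z$ in $\Mbar_{g,n}$, and by $\overline{\mathcal G}_e\subseteq\Mbar_{g,n}$ the preimage of the closure of $\cM^1_{g,e}$ in $\Mbar_g$.

\begin{defi}
A \emph{test curve} is a pointed curve $X=X_1\cup X_2$ of the following kind. The curve $X_1$ is smooth of genus $h$, and $X_2=\PP^1$. They are glued by identifying $N=g+1-h$ points $y_j\in X_1$ with points $y_j'\in X_2$. If $k=1$, the marked poles lie on $X_1$. All other marked points lie on $X_2$. Finally, $X_1$ carries a $k$-differential $\xi_1$ with divisor $\sum_jo_jy_j+\sum_{x_i\in X_1}m_ix_i$, where $h$ and the orders $o_j$ are given by one row of the table.
\begin{center}
\begin{tabular}{c|l|c|l}
type & stratum & $h$ & $(o_1,\ldots,o_N)$\\ \hline
A & $k\geq2$ & $0$ & $(-1,-1,1-k,1-k,0,\ldots,0)$\\
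B & $k=1$, poles of total order $p\geq2$ & $1$ & $(1,p-1,0,\ldots,0)$\\
C & $k=1$, $\mu$ positive & $1$ & $(0,\ldots,0)$\\
D & $k=1$, $\mu$ positive & $2$ & $(1,1,0,\ldots,0)$
\end{tabular}
\end{center}
\end{defi}

Test curves of each type exist. In type B one chooses the poles and a generic $y_2$, and solves for $y_1$. Note that no condition is imposed on the position of the special points of $X_2$.

\begin{lm}\label{smoothing}
Every test curve lies in the closure of a primitive component of $\cH^k_g(\mu)$. In the cases \textup{(S1)} and \textup{(S2)}, a test curve of type \textup{A}, \textup{B} or \textup{D} lies in the closure of two distinct primitive components, and one of type \textup{C} lies in the closure of a component of odd parity.
\end{lm}
\begin{proof}
On $X_2$ there is a $k$-differential $\xi_2$ with order $-2k-o_j$ at $y'_j$ and order $m_i$ at the marked points, because these orders add up to $-2k$. As $o_j>-k$ for all $j$, the pair $(\xi_1,\xi_2)$ is a twisted $k$-differential for the level graph with $X_1$ on top. For this graph, the global $k$-residue condition of \cite[Definition 1.4]{BCGGM} holds in each of the following situations: $\xi_1$ is not a $k$-th power of an abelian differential; $X_1$ contains a marked pole; $k=1$ and the residues of $\xi_2$ at the nodes add up to zero. The first applies in type A and the second in type B. The third applies in types C and D by the residue theorem.

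By \cite[Theorem 1.5]{BCGGM}, there are $k$-differentials $(C_\nu,\xi^{(\nu)})$ of type $\mu$ on smooth curves such that $C_\nu\to X$ in $\Mbar_{g,n}$ and $\xi^{(\nu)}\to\xi_1$ on $X_1$ away from the special points.

For an immersed loop $\gamma$ avoiding the marked points, let $w(\gamma)$ be the winding number of $\xi^{(\nu)}(\gamma')$ around $0\in\CC$. The vanishing cycle $\gamma_j$ at the $j$-th node has $w(\gamma_j)=\pm(o_j+k)$. In type A the number $w(\gamma_1)=\pm(k-1)$ is prime to $k$, so $\xi^{(\nu)}$ is primitive. Passing to a subsequence lying in one component proves the first claim.

In case (S1), the Arf invariant is
\begin{equation}\label{arf}
\sum_{i=1}^g\big(w(a_i)+1\big)\big(w(b_i)+1\big)\pmod 2
\end{equation}
for a symplectic basis $a_i,b_i$ of simple closed curves. In case (S2), one adds the winding number of an arc joining the two poles in the complement of the basis; see \cite{KZ}, \cite{Boi} or \cite[Section 2]{AA}.

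In type C we take $a_j=\gamma_j$ for $j<g$, and for $a_g,b_g$ curves approximating closed geodesics of the flat torus $(X_1,\xi_1)$. The terms of \eqref{arf} with $i<g$ vanish and the last equals $1$. So the parity is odd.

In types A, B and D, the number $\kappa=o_1+k$ is even, as $k$ is odd. We change the invariant by regluing along $\gamma_1$; this is the familiar change of prong matching, compare \cite{CG} and \cite{AA}. Choose a coordinate $u$ at $y_1$ with $\xi_1=u^\kappa(du/u)^k$, and a fixed annulus around $y_1$. On a slightly smaller annulus there are coordinates $u_\nu\to u$ in which
\[ \xi^{(\nu)}=u_\nu^\kappa\Big(\frac{du_\nu}{u_\nu}\Big)^k\ \text{ if }k\geq3,\qquad \xi^{(\nu)}=(u_\nu^2+r_\nu)\frac{du_\nu}{u_\nu}\ \text{ if }k=1, \]
where $r_\nu\to0$. For $k\geq3$ they are obtained by integrating a $k$-th root of $\xi^{(\nu)}$ term by term, and no logarithm appears because $k\nmid\kappa$. For $k=1$ we let $2\pi ir_\nu$ be the period around the annulus and solve $u_\nu^2/2+r_\nu\log(u_\nu/u)=\int(\xi^{(\nu)}-r_\nu\,du/u)$ by the implicit function theorem.

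Cut $C_\nu$ along a circle $|u_\nu|=\mathrm{const}$ and reglue by $u_\nu\mapsto e^{2\pi i/\kappa}u_\nu$. This rotation preserves $\xi^{(\nu)}$, so we get a new $k$-differential of type $\mu$. It is primitive since $w(\gamma_1)$ is unchanged. The new curves also converge to $X$, because the limiting rotation extends over the disc around $y_1$.

The curve $\gamma_1$ is nonseparating, so we can choose the basis with $a_1=\gamma_1$ and with $b_1$ the only curve crossing it. In case (S2) both poles lie on $X_1$, and we choose the arc away from $\gamma_1$. After regluing, $b_1$ is closed up by turning through the angle $2\pi/\kappa$ around the annulus, which changes $w(b_1)$ by $\pm1$. The other winding numbers stay the same. As $w(a_1)+1$ is odd, the invariant changes.
\end{proof}

Next we describe the boundary of a component near a test curve. Let $n_1$ be the number of marked points on $X_1$.

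\begin{lm}\label{boundary}
Let $Z$ be a primitive component and $X\in\overline Z$ a test curve. Every point of $\overline Z\setminus Z$ near $X$ has the same dual graph as $X$. Its first component, with its $N+n_1$ special points, varies in a set of dimension at most $2h-3+N+n_1+\eps$.
\end{lm}
\begin{proof}
By \cite[Theorem 1.5]{BCGGM}, every curve in $\overline Z$ carries a twisted $k$-differential compatible with a level graph. The line bundle $\mathcal L=\omega^{k}(-\sum m_ix_i)$ has degree $\sum_j(o_j+k)>0$ on $X_1$.

A singular curve near $X$ with fewer nodes is irreducible, and a twisted $k$-differential on it is a trivialization of $\mathcal L$. If such curves in $\overline Z$ accumulate at $X$, there is a family of them over a punctured disc with parameter $s$, with limit $X$, in which some node persists. Choose a meromorphic section $\sigma$ of $\mathcal L$ trivializing it for $s\neq0$, and let $\alpha_i$ be the order of $\sigma$ along $X_i$. Near the persistent node the family is the product of $\{uv=0\}$ with the disc. On its two branches $\sigma$ is a unit times $s^{\alpha_1}$ and $s^{\alpha_2}$, respectively. Restricting to $u=v=0$ gives $\alpha_1=\alpha_2$. Then $s^{-\alpha_1}\sigma$ trivializes $\mathcal L$ on the normalization of the total space, contradicting $\deg\mathcal L|_{X_1}>0$.

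Now take a curve in $\overline Z$ with the dual graph of $X$. On its first component, the orders of the twisted differential at the nodes are all greater than $-k$, all equal to $-k$, or all less than $-k$. Their sum is $\sum o_j$, so the first alternative holds and there are finitely many possibilities. Thus this component lies in a finite union of strata of genus $h$. When $\eps=0$, either $h=0$ or there is a marked pole, so these strata contain no powers of holomorphic abelian differentials. The bound now follows from \cite[Theorem 1.1]{BCGGM}.
\end{proof}

\begin{prop}\label{proper}
Let $Z$ be a primitive component, $X\in\overline Z$ a test curve and $2\leq e\leq(g+2)/2$. Every irreducible component of $\overline Z\cap\overline{\mathcal G}_e$ containing $X$ meets $Z$ and has codimension exactly $g+2-2e$ in $\overline Z$.
\end{prop}
\begin{proof}
Fix any smooth pointed curve $[X_1,y_1,\ldots,y_N]$ of genus $h\leq 2$. We first show that the tuples $(y'_1,\ldots,y_N')$ for which $X_1\cup X_2$ is a limit of $e$-gonal curves form a set of codimension at least $g+2-2e$ in $(\PP^1)^N$.

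For such a tuple, \cite{HM} provides an admissible cover $\widetilde X\to\Gamma$ of degree $e$, where $\widetilde X$ has stable model $X_1\cup X_2$ and $\Gamma$ has genus $0$. Contract $\Gamma$ onto the component dominated by $X_1$. We get a map $\widetilde X\to\PP^1$ of total degree $e$, whose restrictions $u_i\colon X_i\to\PP^1$ have degrees $e_1\geq1$ and $e_2\geq0$. Let $J$ be the set of $j$ with $u_1(y_j)=u_2(y_j')$. For $j\notin J$, the rational chain joining $y_j$ to $y'_j$ in $\widetilde X$ is not contracted. Hence
\[ e\geq e_1+e_2+N-|J|. \]
If $e_2=0$, then $|J|\leq e_1$ and $e\geq N\geq g-1>(g+2)/2$, which is false. So $e_2\geq1$.

Since $h\leq2$, we have $2e_1>2h-2$ and so $H^1(X_1,u_1^*T_{\PP^1})=0$. Up to automorphisms of the target, the pair $(u_1,u_2)$ therefore depends on $(2e_1+1-h)+(2e_2+1)-3$ parameters. It determines $y'_j$ up to finitely many choices for each $j\in J$. Thus the tuples depend on at most
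\[ 2e_1+2e_2-1-h+N-|J|\leq 2e-1-h=N-(g+2-2e) \]
parameters, as claimed.

The set of these tuples is invariant under the automorphisms of $X_2$, and the special points of $X_2$ have $N+n-n_1-3$ moduli. By Lemma \ref{boundary}, near $X$ the set $(\overline Z\setminus Z)\cap\overline{\mathcal G}_e$ has dimension at most
\[ (2h-3+N+n_1+\eps)+(N+n-n_1-3)-(g+2-2e)=\dim Z-1-(g+2-2e). \]
Let $\overline Y$ be a component of $\overline Z\cap\overline{\mathcal G}_e$ through $X$. The stack $\Mbar_g$ is smooth, so $\dim\overline Y\geq\dim Z-(g+2-2e)$. Hence $\overline Y$ meets $Z$. The boundary of $\Mbar_{g,n}$ is locally given by one equation, so it meets $\overline Y$ in dimension at least $\dim\overline Y-1$ at $X$. This gives the opposite inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trmexist}]
By Proposition \ref{proper}, a primitive component whose closure contains a test curve is not contained in $\overline{\mathcal G}_e$ for any $e<(g+2)/2$. So its generic curve has maximal gonality, and in particular the component is nonhyperelliptic. Compare Lemma \ref{smoothing} with the number of components recalled in the introduction. We see that the closure of any primitive nonhyperelliptic component $Z$ contains \emph{all} test curves of type A, B or D, whichever applies to the stratum. If $\eps=1$ and $Z$ is not an even spin component, it also contains all test curves of type C. This proves the last assertion of the theorem. It also shows that, under our hypothesis on $d$, the closure $\overline Z$ contains all test curves of some type with $d\geq h+2$.

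Fix the first component $X_1$ of such a curve, and let $A$ be a generic line bundle of degree $d-1\geq h+1$ on it. Then $A$ is base point free and $h^0(A(-y_i-y_j))=h^0(A)-2$ for all $i,j$. A generic pencil in $|A|$ thus defines a map $f_1\colon X_1\to\PP^1$ of degree $d-1$ which separates the $y_j$ and is unramified at them. Put $y'_j=f_1(y_j)$, and place the remaining marked points anywhere else on $X_2$. On the resulting test curve $X$, the map $f_1$ and the identity of $X_2$ define a finite map of degree $d$ to $\PP^1$. At a node this map has the form $\{w^2=t^2\}\to\{t\}$. Replacing these local models by $\{w^2=t^2-s\}$ gives smooth covers of degree $d$ converging to $X$. Hence $X\in\overline Z\cap\overline{\mathcal G}_d$.

Let $\overline Y$ be a component of $\overline Z\cap\overline{\mathcal G}_d$ through $X$. By Proposition \ref{proper} it meets $Z$ and has codimension $g+2-2d$. By the same proposition for $e=d-1$, it is not contained in $\overline{\mathcal G}_{d-1}$. So $\overline Y\cap Z_d$ is the required component of $Z_d$.
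\end{proof}

\section{Trigonal curves in even spin components}

Let $g\geq5$ and let $\mu$ be a positive partition of $2g-2$ with even entries. Consider a point of $\cH_g(\mu)$ whose curve $C$ has a map $f\colon C\to\PP^1$ of degree $3$. Then $C$ lies on a Hirzebruch surface $\FF$ whose ruling induces $f$, and $|K_C|$ is cut out by $|K_\FF+C|$. The latter system has degree $1$ on the fibres $F_t$ of the ruling. Hence
\begin{equation}\label{scroll}
\dv(\xi)=\Big(H+\sum_{t\in\PP^1}r_tF_t\Big)\Big|_C
\end{equation}
for a section $H$ and integers $r_t\geq0$. At a point $p$ over $t$ this says $\ord_p\xi=r_te_p+(H\cdot C)_p$. Since $H$ meets each fibre once and transversally, the last term is nonzero for at most one $p$ over $t$, and it is at most $1$ if $e_p\geq2$.

\begin{lm}\label{theta}
The divisor $\theta=\frac12\dv(\xi)$ satisfies $h^0(C,\theta)=1+\sum_t\lfloor r_t/2\rfloor$.
\end{lm}
\begin{proof}
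By duality, the rank $3$ bundle $V=f_*\cO_C(\theta)$ is isomorphic to $V^\vee\otimes\omega_{\PP^1}$. So $V\cong\cO(\nu)\oplus\cO(-1)\oplus\cO(-2-\nu)$, with $\nu=h^0(C,\theta)-1\geq0$. Every divisor in $|\theta|$ therefore contains exactly $\nu$ fibres of $f$, counted with multiplicity. The divisor $H|_C$ contains no fibre of $f$. Thus the fibre over $t$ is contained exactly $r_t$ times in $\dv(\xi)$, and $\lfloor r_t/2\rfloor$ times in $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trmtrig}]
If the parity is even, Lemma \ref{theta} gives a point $t$ with $r=r_t\equiv2$ or $3\pmod4$. All points over $t$ are marked, and their orders are even. If the fibre has ramification type $(3)$, the order is $3r$ or $3r+1$, which gives (a). If it has type $(2,1)$, the orders are $2r$ and at least $r$, which gives (b). If it has type $(1,1,1)$, the orders are $r$, $r$ and at least $r$, which gives (c).

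Conversely, in the cases (a), (b), (c) we set, respectively,
\[ r=\lfloor m_1/3\rfloor,\ m_1/2,\ m_1\qquad\text{and}\qquad(e_1,\ldots,e_j)=(3),\ (2,1),\ (1,1,1). \]
Then $\lfloor r/2\rfloor$ is odd, $m_i=re_i$ for $i<j$, and $m'=m_j-re_j\geq0$. Moreover $m'\leq1$ if $j=1$, and $3r\leq2g-2$.

Put $s=g-2-2r$. Let $l=-s$ if $s<0$, and otherwise let $l\in\{0,1\}$ have the parity of $s$. On $\FF=\FF_l$, with minimal section $\sigma$, choose a fibre $F$ and a section $H\sim\sigma+\frac{s+l}2F$. Then $H^2=s$. The class $L=3H+(3r-g+4)F$ satisfies
\[ K_\FF+L\sim H+rF,\qquad L\cdot F=3,\qquad L\cdot H=2g-2-3r=m'+\sum_{i>j}m_i. \]
The class $M=L-H-F\sim2\sigma+(r+1+l)F$ is nef, because $r\leq g-1$ implies $l\leq r+1$. Hence $M$ is base point free and $H^1(\FF,M)=0$. So every section of $L$ on $H\cup F$ extends to $\FF$.

Choose distinct points $x_1,\ldots,x_j\in F$ and $x_{j+1},\ldots,x_n\in H$. We take $x_j=H\cap F$ if $m'>0$, and otherwise keep all the points away from $H\cap F$. There is a section of $L$ on $H\cup F$ with divisor $\sum_{i\leq j}e_ix_i$ on $F$ and $m'x_j+\sum_{i>j}m_ix_i$ on $H$. Let $C$ be the zero locus of a generic extension.

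By Bertini's theorem, $C$ is smooth away from the $x_i$. It is smooth at each $x_i\neq H\cap F$, because a generic member of $H+F+|M|$ is. If it passes through $H\cap F$, then $e_j=1$ or $m'=1$, so it is smooth there too. The class $L=M+H+F$ is nef, as $M$ and $F$ are nef and $L\cdot H\geq0$, and $L^2\geq L\cdot F>0$. Hence $C$ is connected. By adjunction
\[ K_C\sim(H+rF)|_C=\sum_{i=1}^nm_ix_i. \]
So $C$ has genus $g$ and defines a point of $\cH_g(\mu)$. It has a map of degree $3$ to $\PP^1$, so it is not hyperelliptic, as $g\geq5$. By Lemma \ref{theta} we have $h^0(C,\theta)=1+\lfloor r/2\rfloor$, which is even. Thus $C$ is a trigonal curve in $\cH_g^{\mathrm{even}}(\mu)$.
\end{proof}

\begin{thebibliography}{BCGGM19}

\bibitem[AA26]{AA} P. Apisa and J. Aygun. Components of strata of $k$-differentials and their orbit closures. arXiv:2604.26177, 2026.

\bibitem[AC81]{AC} E. Arbarello and M. Cornalba. Footnotes to a paper of Beniamino Segre. \emph{Math. Ann.}, 256:341--362, 1981.

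\bibitem[BCGGM19]{BCGGM} M. Bainbridge, D. Chen, Q. Gendron, S. Grushevsky and M. M\"oller. Strata of $k$-differentials. \emph{Algebr. Geom.}, 6:196--233, 2019.

\bibitem[BG23]{BG} A. Bogatyrev and Q. Gendron. The space of solvable Pell--Abel equations. arXiv:2306.00884, 2023.

\bibitem[Boi15]{Boi} C. Boissy. Connected components of the strata of the moduli space of meromorphic differentials. \emph{Comment. Math. Helv.}, 90:255--286, 2015.

\bibitem[Bud21]{Bud21} A. Bud. Maximal gonality on strata of differentials and uniruledness of strata in low genus. \emph{Bull. Lond. Math. Soc.}, 53, 2021. arXiv:2008.02183.

\bibitem[Bud24]{Bud24} A. Bud. Brill--Noether loci and strata of differentials. arXiv:2402.11599, 2024.

\bibitem[Cap10]{Cap} L. Caporaso. Brill--Noether theory of binary curves. \emph{Math. Res. Lett.}, 17:243--262, 2010.

\bibitem[CG22]{CG} D. Chen and Q. Gendron. Towards a classification of connected components of the strata of $k$-differentials. \emph{Doc. Math.}, 27:1031--1100, 2022.

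\bibitem[CM12]{CM} D. Chen and M. M\"oller. Nonvarying sums of Lyapunov exponents of Abelian differentials in low genus. \emph{Geom. Topol.}, 16:2427--2479, 2012.

\bibitem[Coe23]{Coe} J. Coelho. Gonality of curves whose normalizations are one or two copies of $\mathbb P^1$. arXiv:2308.00098, 2023.

\bibitem[Gen20]{Gen} Q. Gendron. \'Equation de Pell--Abel et applications. arXiv:2010.09915, 2020.

\bibitem[HM82]{HM} J. Harris and D. Mumford. On the Kodaira dimension of the moduli space of curves. \emph{Invent. Math.}, 67:23--88, 1982.

\bibitem[KZ03]{KZ} M. Kontsevich and A. Zorich. Connected components of the moduli spaces of Abelian differentials with prescribed singularities. \emph{Invent. Math.}, 153:631--678, 2003.

\bibitem[Lan08]{Lan} E. Lanneau. Connected components of the strata of the moduli spaces of quadratic differentials. \emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 41:1--56, 2008.

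\bibitem[Pol06]{Pol} A. Polishchuk. Moduli spaces of curves with effective $r$-spin structures. In \emph{Gromov--Witten theory of spin curves and orbifolds}, Contemp. Math. 403, pages 1--20. Amer. Math. Soc., 2006.

\end{thebibliography}

\end{document}
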